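\documentclass[preprintnumbers]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Reconstruction of the running Newton coupling from black hole accretion, and sharp bounds on the quantum corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Steady spherical accretion onto a renormalization group improved Schwarzschild black hole is treated without expanding in the quantum parameter or in the gas temperature. The accretion rate, as a function of the ambient state of the gas, is shown to determine the running coupling $G(r)$ through a closed formula, with no ansatz for the metric. The stability of this inversion and the possible accretion curves are determined. For the Bonanno--Reuter black hole and a gas of adiabatic index $4/3$, $G(r)$ is recovered everywhere outside the photon sphere and cannot be recovered inside it. For any coupling that grows outward and a general convex equation of state, the accretion rate is lower, and the density at the horizon higher, than for a Schwarzschild black hole of equal mass. The optimal lower bound on the rate is found. If the sound speed does not exceed $1/\sqrt3$, the ratio of the two rates is at least the ratio of the two shadow areas. For polytropes, the leading correction to the flux has the sign opposite to the one previously reported.
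\end{abstract}

\maketitle

\section{Introduction}

Gas falling onto a black hole carries information about the gravitational field through which it has passed, and steady spherical inflow is the simplest setting in which to study this. The Newtonian problem was solved by Bondi \cite{Bondi} and the relativistic one by Michel \cite{Michel}. Stiff fluids were treated in \cite{PST} and self-gravitating flows in \cite{Malec}. Chaverra and Sarbach proved existence and uniqueness of the flow on static black holes that are sufficiently close to Schwarzschild and have a nondegenerate horizon \cite{CS}. For pure radiation the critical point lies on a photon sphere \cite{KH,CGP}. Accretion onto parametrized metrics and in alternative theories was computed in \cite{param,Bauer}. Thirteen spacetimes were recently compared numerically in \cite{BC}, at a fixed critical radius and critical density.

In the asymptotic safety scenario \cite{Weinberg,Reuter} Newton's constant becomes a running coupling $G(r)$, which leads to the improved Schwarzschild metric of Bonanno and Reuter \cite{BR}. Yang proposed accretion onto this black hole as a test of the scenario \cite{Yang}. He estimated the possible positions of the critical points and gave first-order corrections to the flux and the temperature of a cold polytropic gas. Fluids of constant sound speed on a related metric were analyzed in \cite{Farooq,ZS}. These works start from a given metric and compute the flow. They leave open how much of $G(r)$ the accretion rate determines, and which predictions are independent of the cutoff identification and of the equation of state.

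In this paper we answer both questions. We derive an explicit inversion formula, Eqs.~(\ref{slope}) and (\ref{inv}), which gives $G(r)$ from the accretion rate. We also derive the optimal bounds (\ref{bound}) on the quantum correction. To our knowledge neither has appeared before. The results hold for all masses down to the extremal one, and they correct the flux and horizon temperature found in \cite{Yang}.

Section II contains the basic equations and our assumptions. The critical points are located in Sec.~III. The coupling is reconstructed in Sec.~IV and the bounds are proved in Sec.~V. Section VI treats polytropes, and Sec.~VII discusses the results.

\section{Fundamental equations}

We set the speed of light to one and take the metric
\begin{equation}
ds^2=f\,dt^2-f^{-1}dr^2-r^2d\Omega^2,\qquad f(r)=1-\frac{2MG(r)}{r}.
\end{equation}
We call it \emph{admissible} if $f(r_h)=0$ for some $r_h>0$, $f>0$ for $r>r_h$, and $G$ is smooth and positive on $[r_h,\infty)$ and tends to Newton's constant $G_0$ at infinity. The horizon may be degenerate, and $f$ need not be monotonic. We write
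\begin{equation}
m=G_0M,\qquad \eta=\frac{d\ln G}{d\ln r},\qquad B=\frac{rf'}{4f}=\frac{(1-f)(1-\eta)}{4f}.
\end{equation}
The coupling is \emph{antiscreening} if $G$ is strictly increasing on $[r_h,\infty)$. The main example is the Bonanno--Reuter (BR) coupling \cite{BR},
\begin{equation}
\label{BR}
G(r)=\frac{G_0r^3}{r^3+\bar\omega(r+\gamma m)},\qquad \bar\omega>0,\quad\gamma\ge0 .
\end{equation}
We allow every $\gamma$ and every mass for which a horizon exists. For $\gamma=0$ this means $M\ge M_c=\sqrt{\bar\omega}/G_0$.

The gas is an isentropic perfect test fluid with matter density $\rho$, energy density $\mu$ and pressure $p$. Its enthalpy $h=(\mu+p)/\rho$ is a smooth function of $\rho$, and its sound speed is given by $c^2=d\ln h/d\ln\rho>0$. Throughout we assume that $h\to1$ and $c\to0$ as $\rho\to0$, that $h\to\infty$ as $\rho\to\infty$, and that
\begin{equation}
\label{gas}
\kappa\equiv\sup c^2<1,\qquad 1-c^2+\frac{d\ln c}{d\ln\rho}>0 .
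\end{equation}
The second inequality is the usual convexity condition of relativistic hydrodynamics. Define
\begin{equation}
b=\frac{c^2}{1-c^2},\qquad a=\frac1{2b},\qquad \zeta=\ln\frac{h^2}{1-c^2},\qquad I=\ln\frac{\rho c}{h}.
\end{equation}
The positive quantity in (\ref{gas}) is $dI/d\ln\rho$, and $d\zeta/d\ln\rho$ is $2b$ times the same quantity. Hence $\zeta$ increases from $0$ to $\infty$ with $\rho$. Regarding $I$ as a function of $\zeta$, we have
\begin{equation}
\label{Ip}
I'(\zeta)=a\ \ge\ a_\kappa\equiv\frac{1-\kappa}{2\kappa}>0 .
\end{equation}

Some statements need a narrower class of gases. A gas is \emph{stiffening} if $dc/d\rho>0$. Then $I$ is strictly concave, and $I'$ decreases from $\infty$ to $a_\kappa$. A stiffening gas is \emph{standard} if
\begin{equation}
\label{std}
\frac{d\ln b}{d\ln\rho}\le\frac23 .
\end{equation}
Polytropes with adiabatic index $1<\Gamma\le5/3$ are standard (see Sec.~VI). So is the degenerate Fermi gas, for which $b=x^2/(3+2x^2)$ with $\rho\propto x^3$. Since $d\zeta=(2b\,d\ln\rho+db)/(1+b)$, a standard gas obeys
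\begin{equation}
\label{std2}
0<\frac{d\ln(1+b)}{d\zeta}\le\frac14,\qquad \zeta\ge4\ln(1+b).
\end{equation}

Let $u>0$ be the inward radial component of the four-velocity. Conservation of mass and energy gives \cite{Michel}
\begin{equation}
\label{cons}
\dot M=4\pi r^2\rho u,\qquad h^2(f+u^2)=h_\infty^2 .
\end{equation}
A \emph{flow} is a continuous positive solution $\rho(r)$ on $[r_h,\infty)$ which tends to $\rho_\infty>0$ at infinity. The ambient state is labeled by $\theta=\ln h_\infty^2>0$, and it is always varied along a fixed adiabat. As in \cite{Yang}, the observed flux $F_\nu$ is taken to be proportional to $\dot M$.

For a static metric with $g_{tt}g_{rr}\neq-1$, Eqs.~(\ref{cons}) hold with $f=g_{tt}$ after a rescaling of $u$ \cite{CS}. Our results then apply to $g_{tt}$.

\section{Critical accretion}

We first express the rate through the classical choking argument of Bondi \cite{Bondi} and of nozzle theory; see \cite{CGP} for its relativistic form at constant sound speed. Eliminating $u$ from (\ref{cons}) gives
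\begin{equation}
\label{Phi}
\dot M^2=\Phi(r,\rho)\equiv16\pi^2r^4\rho^2\left(\frac{h_\infty^2}{h^2}-f\right),\qquad
\partial_\rho\Phi=32\pi^2r^4\rho\left(e^{\theta-\zeta}-f\right).
\end{equation}
At fixed $r>r_h$, $\Phi$ rises from zero to a single nondegenerate maximum at $\zeta=\theta-\ln f$ and then falls to $-\infty$. The maximum value is $S(r)^2$, where
\begin{equation}
\label{S}
S(r)=4\pi h_\infty r^2\exp I\big(\theta-\ln f(r)\big).
\end{equation}
By (\ref{Ip}), $S$ diverges both at the horizon and at infinity, so it attains its minimum.

Any flow has $\dot M\le S(r)$ for all $r>r_h$. Along the flow, $e^{\theta-\zeta}-f$ is positive at $r_h$ and tends to $-c_\infty^2$ at infinity. It therefore vanishes at some radius $r_*$, and there $\dot M=S(r_*)$. Thus
\begin{equation}
\label{rate}
\dot M=\min_{r>r_h}S(r).
\end{equation}

Conversely, let $\dot M$ have this value and let $r_*$ be a minimizer. Take the smaller root $\rho$ of (\ref{Phi}) for $r<r_*$ and the larger root for $r>r_*$. These roots are continuous and meet at $r_*$. The smaller one extends regularly to $r_h$, because $\Phi(r_h,\rho)\propto(\rho/h)^2$ increases from $0$ to $\infty$ with positive derivative. The larger one has $\zeta>\theta$ and so stays away from zero, and (\ref{Phi}) then forces $h\to h_\infty$ as $r\to\infty$. A flow therefore exists for every ambient state.

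The flow is sonic, $u^2/(f+u^2)=c^2$, exactly at the minimizers of $S$. We call them critical points and mark values there by a star. From (\ref{Ip}),
\begin{equation}
\label{dS}
\frac{d\ln S}{d\ln r}=2\left(1-\frac Bb\right),
\end{equation}
with $b$ evaluated at $\zeta=\theta-\ln f$. At a critical point we thus have
\begin{equation}
\label{crit}
\zeta_*=\theta-\ln f_*,\qquad B(r_*)=b_* .
\end{equation}

We now turn to the BR metric. The theorem of \cite{CS} does not cover all masses, since it assumes $f'(r_h)>0$ and $(r^2f')'/(rf')<9m/(8r+m)$. For $\gamma=0$ and $z=\bar\omega/r_h^2$, the latter condition requires $93z-19z^2+7z^3\le9$ at the horizon. This fails for $1/9\le z\le1$, that is, for $M_c\le M\le5M_c/3$. We prove instead that every BR black hole satisfies
\begin{equation}
\label{P}
P'(r)<0\quad\text{for } r>r_h,\qquad P\equiv(rf^{1/4})'=f^{1/4}(1+B).
\end{equation}

Let $\ell>0$ solve $\bar\omega/\ell^2+2\gamma\bar\omega m/\ell^3=1$, and put $v=\ell/r$ and $\beta=\gamma\bar\omega m/\ell^3\in[0,1/2)$. Then
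\begin{equation}
\label{D}
\frac{G_0}{G}=D\equiv1+(1-2\beta)v^2+\beta v^3,\qquad
f=1-\lambda+\lambda f_e,\qquad f_e=\frac{(1-v)^2(1+\beta v)}{D},
\end{equation}
where $\lambda=2m/[(2-\beta)\ell]$. A horizon exists exactly when $\lambda\ge1$. The exterior then lies in $0<v<1$, where
\begin{equation}
\label{fe}
-4\,\partial_vf_e^{1/4}=\frac{(2-\beta)(1+v+2\beta v^2)}{(1-v)^{1/2}(1+\beta v)^{3/4}D^{5/4}}>0 .
\end{equation}
In particular $f'(r)>0$. Inequality (\ref{P}) is equivalent to $\partial_v^2f^{1/4}<0$, or $4ff_{vv}<3f_v^2$. This is trivial where $f_{vv}\le0$. Elsewhere it follows from the same inequality for $f_e$, because $0<f\le\lambda f_e$. So it suffices to show that (\ref{fe}) has a positive logarithmic derivative. Four times that derivative equals
\begin{equation}
L=\frac2{1-v}+\frac4{1+v}+\frac{8\beta v(2+v)}{(1+v)(1+v+2\beta v^2)}-\frac{3\beta}{1+\beta v}-\frac{5D_v}{D}.
\end{equation}
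By the Cauchy--Schwarz inequality the first two terms add up to at least $3+2\sqrt2>11/2$. For $v\le2/5$ we use $D_v\le2v$ and obtain $L>11/2-3/2-4=0$. For $v\ge2/5$ the third term is at least $12\beta v/(1+v+v^2)\ge3\beta$, which compensates the fourth. Moreover
\begin{equation}
D-D_v=(1-2\beta)(1-v)^2+\beta(1-v)(2+2v-v^2)\ge0,
\end{equation}
so $L>11/2-5>0$. This proves (\ref{P}). It also holds for the Schwarzschild metric, where $f$ is linear in $1/r$.

It follows that $P$ decreases to $1$ at infinity and that $B=Pf^{-1/4}-1$ decreases strictly from $\infty$ to $0$. We define $r_\kappa$ by
\begin{equation}
B(r_\kappa)=\frac{\kappa}{1-\kappa}.
\end{equation}
For $\kappa=1/3$ this reads $rf'=2f$, so $r_\kappa$ is the photon sphere, in agreement with \cite{KH}.

Let the gas be standard. By (\ref{dS}), $S'$ is a positive multiple of $(1+b)f^{1/4}-P$. The first term is nondecreasing in $r$ by (\ref{std2}), so the difference has a positive derivative. Hence $S$ has a single stationary point $r_*$, and $S''(r_*)>0$. The two roots of (\ref{Phi}) meet only there, so the conditions at the horizon and at infinity select a unique flow. Near $r_*$ the Morse lemma gives $\Phi=S^2-w^2$, with $w$ a smooth coordinate replacing $\rho$. The flow is $w={\rm sgn}(r-r_*)\,(S^2-\dot M^2)^{1/2}$, which is smooth. By the implicit function theorem $r_*$ is a smooth function of $\theta$, and it is decreasing because $b$ grows with $\theta$ at fixed $r$.

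Since $b_*<\kappa/(1-\kappa)$, Eq.~(\ref{crit}) gives $r_*>r_\kappa$. Conversely, given $r>r_\kappa$, choose the density at which $b=B(r)$ and set $\theta=\zeta+\ln f(r)$. Then $\theta\ge4\ln P(r)>0$ by (\ref{std2}), and $r$ is the critical point of this ambient state. We conclude that

\emph{for every BR black hole, including the extremal one, and every standard gas, each ambient state has exactly one flow. It is smooth and has one critical point, which moves monotonically from infinity to $r_\kappa$ as $\rho_\infty$ grows from $0$ to $\infty$.}

\section{Reconstruction of the running coupling}

Let the metric now be admissible but otherwise unknown, and let the gas be stiffening. By (\ref{rate}),
\begin{equation}
\label{y}
y(\theta)\equiv\ln\frac{\dot M}{4\pi h_\infty}=\min_{r>r_h}\big[2\ln r+I(\theta-\ln f(r))\big].
\end{equation}
As a minimum of concave functions, $y$ is concave, so it is differentiable at all but countably many $\theta$. Let $r_*$ be a critical point at such a value of $\theta$. The bracket evaluated at $r_*$ lies above $y$ and touches it at that value, so the two derivatives agree and $y'=a_*$. Since $1+2a=1/c^2$, this is the exact relation
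\begin{equation}
\label{slope}
\frac{d\ln\dot M}{d\ln h_\infty}=\frac1{c_*^2},\qquad\text{or}\qquad
\frac{d\ln\dot M}{d\ln\rho_\infty}=\frac{c_\infty^2}{c_*^2}.
\end{equation}
The metric does not appear in it. The slope of the accretion curve gives $c_*$, and the equation of state then gives $\rho_*$ and $h_*$. Equations (\ref{S}) and (\ref{crit}) yield
\begin{equation}
\label{inv}
r_*^2=\frac{\dot M\,h_*}{4\pi h_\infty\rho_*c_*},\qquad
f_*=\frac{h_\infty^2(1-c_*^2)}{h_*^2},\qquad
MG(r_*)=\frac{r_*(1-f_*)}2,\qquad
\eta_*=1-\frac{4b_*f_*}{1-f_*}.
\end{equation}
As the ambient state varies, these formulas trace out the graph of $MG(r)$. The values $f_*$ and $\eta_*$ depend on the data only through the slope, so the constant relating $F_\nu$ to $\dot M$ is not needed for them.

Suppose that an admissible metric $\tilde f$ has the same accretion curve as a BR metric $f$, for one standard gas. The curve is then smooth, and (\ref{inv}) gives the same points for both metrics. By Sec.~III these points cover $(r_\kappa,\infty)$, so $\tilde f=f$ there. Conversely, lower $f$ smoothly in any compact part of $(r_h,r_\kappa)$, keeping it positive. This raises $S$ there and does not change it for $r\ge r_\kappa$, so none of the rates (\ref{rate}) changes. Therefore

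\emph{the accretion curve of a single standard gas identifies the BR metric function on $r\ge r_\kappa$ among all admissible metrics, and this region cannot be enlarged.}

The derivative in (\ref{slope}) suggests a sensitivity to errors, but it can be avoided. For $0<\phi<1$ define
\begin{equation}
\label{hat}
2\ln\hat r(\phi)=\sup_\theta\big[y(\theta)-I(\theta-\ln\phi)\big].
\end{equation}
This is a generalized Legendre transform in the sense of Moreau \cite{Moreau}. By (\ref{y}), $\hat r(f(r))\le r$ for all $r>r_h$, with equality whenever $r$ is a critical point of some ambient state. So $\hat r(\phi)$ is the radius of the critical sphere on which $f=\phi$, if there is one. Also
\begin{equation}
\label{hat2}
y(\theta)=\min_\phi\big[2\ln\hat r(\phi)+I(\theta-\ln\phi)\big],
\end{equation}
because the bracket is at least $y(\theta)$ by (\ref{hat}) and equals it at $\phi=f_*$. Neither a supremum nor a minimum can increase the uniform distance between two functions. Applying this to (\ref{hat}) and (\ref{hat2}) for two admissible metrics gives
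\begin{equation}
\label{iso}
\sup_\phi\left|\ln\frac{\hat r_1(\phi)}{\hat r_2(\phi)}\right|=\frac12\sup_\theta\left|\ln\frac{\dot M_1(\theta)}{\dot M_2(\theta)}\right| .
\end{equation}
The inequality ``$\le$'' uses only (\ref{hat}), so it also holds for data that come from no metric. \emph{If the rates are known within a factor $e^{\pm\delta}$, then the critical radius and $MG$ at a given value of $f$ are known within a factor $e^{\pm\delta/2}$.}

We next ask which curves can occur. Let $y$ be smooth on $[\theta_1,\theta_2]\subset(0,\infty)$. If it is an accretion curve, then $y'>a_\kappa$, and the function $\xi(\theta)$ defined by $I'(\theta+\xi)=y'(\theta)$ equals $-\ln f_*>0$. For $\theta<\tilde\theta$, adding the two minimality conditions in (\ref{y}) gives
\begin{equation}
I(\tilde\theta+\tilde\xi)-I(\theta+\tilde\xi)\le I(\tilde\theta+\xi)-I(\theta+\xi).
\end{equation}
By strict concavity, $\tilde\xi\ge\xi$.

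Conversely, suppose that $y'>a_\kappa$, $\xi>0$ and $\xi'>0$. Let $\xi_i=\xi(\theta_i)$. On $[\xi_1,\xi_2]$ define $f=e^{-\xi}$ and $2\ln r=y(\theta)-I(\theta+\xi)$ with $\theta=\theta(\xi)$. Then
\begin{equation}
2\frac{d\ln r}{d\xi}=-A(\xi),\qquad A(\xi)=I'\big(\theta(\xi)+\xi\big).
\end{equation}
Extend $A$ to a smooth positive function on $(0,\infty)$ with $A>I'(\theta_1+\xi)$ for $\xi<\xi_1$ and $A<I'(\theta_2+\xi)$ for $\xi>\xi_2$. These two comparison functions lie between $a_\kappa$ and $I'(\theta_1)$, so we may also take $A=2/(e^\xi-1)$ for very small and very large $\xi$. The resulting $f(r)$ has the form $1-{\rm const}/r$ near both ends, so it is admissible for some mass. For each $\theta\in[\theta_1,\theta_2]$, the $\xi$-derivative of the bracket in (\ref{y}) is $I'(\theta+\xi)-A(\xi)$. It is negative below $\xi(\theta)$ and positive above, so the minimum is $y(\theta)$. Thus

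\emph{the conditions $y'>a_\kappa$, $\xi>0$ and $\xi'\ge0$ are necessary for a smooth curve to be an accretion curve, and they are sufficient when the last inequality is strict.}

If $G(r)$ does not depend on $M$, as in (\ref{BR}) with $\gamma=0$, the equation of state need not be known either. Where $\dot M$ is differentiable, let $s_1=\partial\ln\dot M/\partial\ln h_\infty$ and $s_2=\partial\ln\dot M/\partial\ln M$. The touching argument above gives $s_1=1+2a_*$ and $s_2=a_*(1-f_*)/f_*$. With (\ref{crit}),
\begin{equation}
\label{blind}
\eta_*=1-\frac2{s_2},\qquad g\equiv\frac{G(r_*)}{r_*}=\frac{s_2}{M(s_1+2s_2-1)} .
\end{equation}
The departure from the classical law $\dot M\propto M^2$ therefore measures $\eta_*$ directly. When the critical points fill a half-line, as they do for the BR metric and a standard gas, integrating $d\ln r/d\ln g=-s_2/2$ with $rg\to G_0$ at infinity gives $G(r)$ on that half-line.

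\section{Bounds on the quantum corrections}

We compare an admissible black hole with the Schwarzschild black hole of the same mass, in the same gas and the same ambient state. Schwarzschild quantities carry the subscript $0$. In particular $r_0$ is a Schwarzschild critical radius, and $f_0$, $\rho_0$, $a_0$ are the values there. Put $R=\dot M/\dot M_0=F_\nu/F_{\nu0}$. For now the gas satisfies only the general assumptions of Sec.~II, so its sound speed need not be monotonic.

The Schwarzschild sphere on which the metric function takes the value $f(r)$ has radius $2m/(1-f)=rG_0/G(r)$. Equation (\ref{S}) therefore gives $S(r)=[G(r)/G_0]^2S_0(rG_0/G(r))$. Evaluate this at $r_*$, and at any radius $r_1$ with $f(r_1)=f_0$. With (\ref{rate}) we find
\begin{equation}
\label{sand}
\left[\frac{G(r_*)}{G_0}\right]^2\le R\le\left[\frac{G(r_1)}{G_0}\right]^2 .
\end{equation}

Let $G$ be antiscreening. Then $R<1$. For a lower bound that does not involve the flow, define
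\begin{equation}
Q(a)=\frac{\min_{r>r_h}r^2f^{-a}}{\Sigma_0(a)},\qquad \Sigma_0(a)=m^2\frac{(a+2)^{a+2}}{a^a},\qquad a>0 .
\end{equation}
Here $\Sigma_0(a)$ is the same minimum for the Schwarzschild metric, attained where $f=a/(a+2)$. The function $Q$ is continuous, since the logarithm of each minimum is concave in $a$. The minimum of $r^2/f$ is the squared critical impact parameter of light, so $Q(1)$ is the ratio of the shadow areas. As $a\to0$, $Q$ tends to the ratio of the horizon areas, $(r_h/2m)^2=[G(r_h)/G_0]^2$. It always exceeds this limit, because $r^2f^{-a}\ge[G(r)/G_0]^2\Sigma_0(a)$.

Let $\bar f=a_\kappa/(a_\kappa+2)$, and distinguish two cases. If $f_*\le\bar f$, then (\ref{Ip}) gives
\begin{equation}
\dot M\ge4\pi h_\infty e^{I(\theta-\ln\bar f)}\,\bar f^{a_\kappa}\,r_*^2f_*^{-a_\kappa}
\ge Q(a_\kappa)\,S_0\!\left(\frac{2m}{1-\bar f}\right)\ge Q(a_\kappa)\dot M_0 .
\end{equation}
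If $f_*>\bar f$, there is a radius $\bar r\in(r_h,r_*)$ with $f(\bar r)=\bar f$, and (\ref{sand}) gives
\begin{equation}
R\ge\left[\frac{G(\bar r)}{G_0}\right]^2=\frac{\bar r^2\bar f^{-a_\kappa}}{\Sigma_0(a_\kappa)}\ge Q(a_\kappa).
\end{equation}
Hence, \emph{for every antiscreening coupling, every gas of Sec.~II and every ambient state,}
\begin{equation}
\label{bound}
\left(\frac{r_h}{2m}\right)^2<Q(a_\kappa)\le\frac{\dot M}{\dot M_0}<1 .
\end{equation}
The proof uses only $c^2\le\kappa$, so $\kappa$ may be replaced by any larger number below one. \emph{In particular, if $c^2\le1/3$, the ratio of the accretion rates is at least the ratio of the shadow areas.}

The bound $Q(a_\kappa)$ is optimal for each metric and each stiffening gas. Indeed, the concave function $I$ lies below its tangent at $\zeta_0$, so
\begin{equation}
S(r)\le\dot M_0\,\frac{r^2f^{-a_0}}{r_0^2f_0^{-a_0}},\qquad\text{and therefore}\qquad R\le Q(a_0).
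\end{equation}
As $\rho_\infty\to\infty$ we have $\zeta_0>\theta\to\infty$. Thus $a_0\to a_\kappa$ and $R\to Q(a_\kappa)$.

For the BR metric, (\ref{D}) gives $2m/r_h=G_0/G(r_h)\le2-\beta$, so $R>1/4$ for all parameters. The constant $1/4$ is approached for $\gamma=0$, $M=M_c$ and a dense gas with $\kappa\to1$.

At the horizon, Eqs.~(\ref{cons}) reduce to $\rho_h/h_h=\dot M/(4\pi r_h^2h_\infty)$. With (\ref{bound}) this gives
\begin{equation}
\label{hor}
1<\frac{\rho_h/h_h}{\rho_{h0}/h_{h0}}=R\left(\frac{2m}{r_h}\right)^2<\left(\frac{2m}{r_h}\right)^2 .
\end{equation}
Since $\rho/h$ increases with $\rho$, \emph{antiscreening always makes the gas denser at the horizon, although less gas is accreted.}

Finally, take a standard gas and any admissible metric, with $\eta$ of either sign. The function $\Psi(\rho)=\zeta-\ln(1+4b)$ is strictly increasing, since $d\zeta\ge4\,db/(1+b)$ by (\ref{std2}). Equation (\ref{crit}) gives $\eta_*<1$ and $1/f_*=1+4b_*/(1-\eta_*)$. Consequently $\Psi(\rho_0)=\theta$ and
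\begin{equation}
\Psi(\rho_*)-\Psi(\rho_0)=\ln\frac{1+4b_*/(1-\eta_*)}{1+4b_*}.
\end{equation}
So $\rho_*-\rho_0$ has the sign of $\eta_*$. Wherever $\dot M$ is differentiable, (\ref{slope}) gives $d\ln R/d\theta=a_*-a_0$, and hence
\begin{equation}
\label{sign}
{\rm sgn}\,\frac{dR}{d\rho_\infty}=-\,{\rm sgn}\,G'(r_*).
\end{equation}
For the BR metric $G'>0$, and $R\to1$ as $\rho_\infty\to0$ by (\ref{sand}), because $r_*\to\infty$. \emph{For every BR black hole and every standard gas, $R$ decreases strictly from $1$ to $Q(a_\kappa)$ as the ambient density grows.}

\section{The polytropic solution}

Let $p=K\rho^\Gamma$ with $n=1/(\Gamma-1)\ge3/2$, and let $T=p/\rho$ be the dimensionless temperature. Then
\begin{equation}
\rho=\left(\frac TK\right)^n,\qquad h=1+(n+1)T=\frac1{1-nc^2},\qquad
\frac{d\ln b}{d\ln\rho}=\frac{1/n-c^2}{1-c^2}\in\left(0,\frac1n\right).
\end{equation}
The gas is standard, with $\kappa=1/n$. For a BR black hole the exact accretion curve is given parametrically, for $r_*>r_\kappa$, by
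\begin{equation}
c_*^2=\frac{r_*f_*'}{4f_*+r_*f_*'},\qquad
T_*=\frac{nc_*^2}{(n+1)(1-nc_*^2)},\qquad
h_\infty^2=\frac{f_*}{(1-c_*^2)(1-nc_*^2)^2},\qquad
\dot M=2\pi\sqrt{r_*^5f_*'}\left(\frac{T_*}K\right)^n .
\end{equation}
In the inverse direction, let $s=d\ln\dot M/d\ln h_\infty$. For any admissible metric, (\ref{inv}) becomes
\begin{equation}
r_*^2=\frac{\dot M\,s^{3/2}}{4\pi h_\infty(s-n)}\left[\frac{K(n+1)(s-n)}n\right]^n,\qquad
\frac{2MG(r_*)}{r_*}=1-h_\infty^2\frac{(s-1)(s-n)^2}{s^3}.
\end{equation}

We now expand in $\bar\omega$ to compare with \cite{Yang}. The Schwarzschild critical point is nondegenerate, so both $r_*$ and $r_1$ in (\ref{sand}) equal $r_0+O(\bar\omega)$. At any fixed temperature this gives
\begin{equation}
\label{first}
\frac{\Delta F_\nu}{F_{\nu0}}=R-1=-\frac{2\bar\omega(r_0+\gamma m)}{r_0^3}+O(\bar\omega^2).
\end{equation}
Here $r_0=m(1+3c_0^2)/(2c_0^2)$, and $c_0^2\in(0,1/n)$ solves $(1+3c_0^2)(1-nc_0^2)^2=h_\infty^{-2}$. For $T_\infty\to0$ the first-order term becomes
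\begin{equation}
\frac{\Delta F_\nu}{F_{\nu0}}\simeq-\frac{32(n+1)^2}{(2n-3)^2}\,T_\infty^2\,\frac{\bar\omega}{m^2}\quad(n>3/2),\qquad
\frac{\Delta F_\nu}{F_{\nu0}}\simeq-\frac{160}{27}\,T_\infty\frac{\bar\omega}{m^2}\quad(n=3/2).
\end{equation}

Reference \cite{Yang} considers $\gamma=0$, $n>3/2$ and a cold gas, and finds $\Delta F_\nu/F_{\nu0}=(2n-3)MG'(r_*)/[2(n+1)T_\infty]$. With $\epsilon=\bar\omega/r_0^2$ this equals $+4\epsilon$ to leading order, whereas (\ref{first}) gives $-2\epsilon$. The difference can be traced as follows. In this limit $\rho_*\propto u_*^{2n}$ and $r_*\simeq m(1-3\epsilon)/(2u_*^2)$, so $\dot M\propto(1-6\epsilon)\,u_*^{2n-3}$. The Bernoulli equation gives $\Delta\ln u_*=4\epsilon/(2n-3)$. The result of \cite{Yang} coincides with the contribution $+4\epsilon$ of $u_*$ alone, and the factor $1-6\epsilon$ reverses the sign.

The temperature at the horizon follows from (\ref{hor}) and $d\ln(\rho/h)=n(1-c^2)\,d\ln T$:
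\begin{equation}
\frac{\Delta T_h}{T_{h0}}=\frac{2\bar\omega}{n(1-c_{h0}^2)}\left[\frac{2+\gamma}{8m^2}-\frac{r_0+\gamma m}{r_0^3}\right]+O(\bar\omega^2).
\end{equation}
The first term comes from the shift of the horizon. It is absent in \cite{Yang}, where the temperature is evaluated at $r=2m$, and it dominates for a cold gas. The cold limit can also be taken without expanding in $\bar\omega$. For $n>3/2$ we have $\dot M_0\sim{\rm const}\times T_\infty^{n-3/2}\to0$, so $h_h$ and $h_{h0}$ tend to one, as does $R$. Equation (\ref{hor}) then gives
\begin{equation}
\lim_{T_\infty\to0}\frac{T_h}{T_{h0}}=\left(\frac{2m}{r_h}\right)^{2/n}\le4^{1/n}.
\end{equation}

As an example take $\Gamma=4/3$, so that $n=3$ and $\kappa=1/3$, and let $\gamma=0$. At fixed $m$ the function $f$ increases with $\bar\omega$, so $Q(1)$ is smallest for the extremal black hole. Its photon sphere lies at $r=xm$, where $x^3=2x^2+1$ and $x\simeq2.2056$. For all masses $M\ge M_c$ and all temperatures we therefore have
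\begin{equation}
\frac{x^2(x^2+1)}{27(x-1)^2}<\frac{F_\nu}{F_{\nu0}}<1 .
\end{equation}
The left side is approximately $0.727$, and neither constant can be improved.

\section{Conclusions and discussions}

The slope of the accretion curve gives the sound speed at the critical point for every admissible metric. From this we obtained the running coupling in closed form, the exact stability relation (\ref{iso}), and conditions describing the possible accretion curves. For the BR black hole we found precisely the region on which the coupling can be recovered. We also showed that antiscreening by itself lowers the accretion rate and raises the density at the horizon, and we found the greatest possible suppression of the rate. These statements do not depend on the cutoff identification, and (\ref{sign}) turns them into a test of the sign of $G'$ at each accessible radius.

The analysis assumes a steady, spherical perfect fluid without back-reaction, and the reconstruction requires rates for a range of ambient states on one adiabat. If $\bar\omega$ is of the order of the Planck area, the corrections are far too small to observe for astrophysical masses, while near $M_c$ the fluid description is an idealization. The results of Secs.~IV and V make no use of the size or origin of the deviation from the Schwarzschild metric, so they apply equally to macroscopic deviations. Whether a similar inversion exists for self-gravitating flows or rotating black holes remains open.

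\end{document}
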